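\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\lb}[2]{[{#1}\,{}_{\lambda}\,{#2}]}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\str}{str}
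\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cdet}{cdet}

\title[Strong generators of $\calW$-algebras of type $A$]{Strong generators of the
$\calW$-algebras of type $A$ for arbitrary nilpotent elements, and OPEs in hook type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit free strong generators of the affine $\calW$-algebras
$\calW^k(\frgl_N,f)$ and $\calW^k(\frsl_N,f)$ for every nilpotent element $f$ and every
level $k$. The same formula applies to $\frgl_{M|N}$. For $f$ of hook type, we compute the
OPE between the charged generators at every level, and we determine all OPEs and explicit
generators of the center at critical level.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

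Quantum Drinfeld-Sokolov reduction attaches a vertex algebra $\calW^k(\frg,f)$ to a
reductive Lie algebra or a basic Lie superalgebra $\frg$, an even nilpotent element $f$ and
a level $k\in\C$ \cite{FF,KRW,KW}. Kac and Wakimoto proved that it is freely generated by
elements indexed by a basis of the centralizer $\frg^f$. Their theorem asserts existence,
and formulas for the generators are available only in special cases. This paper gives such
formulas for all nilpotent elements in type $A$.

For principal $f\in\frgl_N$, generators are given by the quantum Miura transformation of
Fateev and Lukyanov \cite{FL}. Arakawa and Molev \cite{AM} extended it to rectangular $f$.
The minimal case is in \cite{KW}; see also \cite{CMS}. Genra and Kuwabara \cite{GK} treated
the subregular case, starting from the free field realization of Feigin and Semikhatov
\cite{FS}, and they found the OPEs at critical level. Ueda treated rectangular
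$\calW$-superalgebras \cite{U1} and nilpotent elements with Jordan blocks of size at most
two \cite{U2}. For other nilpotent elements he constructed some elements of conformal
weight one and two, and analogues of the Arakawa-Molev elements for a subset of the Jordan
blocks \cite{U3,U4}.

For an arbitrary partition, generators are known for two related algebras. For the finite
$\calW$-algebra, they satisfy a recursion on the columns of the Young diagram, due to
Brundan and Kleshchev \cite[Lemma 3.4]{BK} and proved directly by De Sole, Fedele and
Valeri \cite{DFV}. For the classical affine $\calW$-algebra, an algorithm is given in
\cite{CDKVL}. Our construction is a vertex algebra counterpart of the recursion in
\cite{BK,DFV}. The new difficulty is that the normally ordered product is not associative
and that columns of different heights carry currents of different levels. We show that,
with a suitable ordering and one shifted level for each column, these two effects cancel.

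In Section~\ref{sec:gen}, we define a matrix of polynomials $P_{ij}(u)$, indexed by pairs
of Jordan blocks of $f$ (Definition~\ref{def:P}). We prove that its coefficients are BRST
cocycles (Proposition~\ref{prop:closed}) and that they freely generate the $\calW$-algebra
(Theorem~\ref{thm:main}). There is no condition on $f$ or on $k$, and the formula has
coefficients in $\Z[k]$. It covers $\frgl_{M|N}$, and also $\frsl_{M|N}$ for $M\ne N$
(Corollary~\ref{cor:sl}). The main theorem of \cite{GK} concerns the partition $(N-1,1)$.

In Section~\ref{sec:hook}, we turn to the hook partitions $(l,1^m)$. We compute the OPE
between the charged generators $E_j$ and $F_i$ at every level (Theorem~\ref{thm:OPE}). In
the subregular case $m=1$, its leading poles are in \cite{FS} and its value at critical
level is in \cite{GK}. At critical level, we obtain all OPEs and explicit generators of the
center for every hook (Theorem~\ref{thm:crit}). We do not obtain a complete list of OPEs
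for other levels or other partitions, and we do not treat types other than $A$.

\section{$\calW$-algebras of type $A$ and the BRST differential}
\label{sec:BRST}

Our conventions for vertex superalgebras are those of \cite{Kac}. We write $\partial$ for
the translation operator, $\no{ab}=a_{(-1)}b$, and
$\lb{a}{b}=\sum_{n\ge0}\lambda^n a_{(n)}b/n!$.

Fix a finite set of \emph{rows}. Each row $i$ has a length $\ell_i\ge1$ and a parity
$\bar i\in\Z/2\Z$. A \emph{box} is a pair $p=(i,a)$ with $1\le a\le\ell_i$. We put
$\bar p=\bar i$, $\col(p)=a$ and $p^{\pm}=(i,a\pm1)$. We write $p\prec q$ if
$\col(p)<\col(q)$, and $p\preceq q$ if $\col(p)\le\col(q)$. A symbol having a nonexistent
box as an index is zero.

Let $V$ be the superspace with basis indexed by the boxes, and let $\frg=\frgl(V)$, with
matrix units $e_{pq}$. Set
\[
 f=-\sum_p e_{pp^+},\qquad \deg e_{pq}=\col(p)-\col(q),\qquad
 \frb=\frg_{\le0},\qquad \frn=\frg_{<0}.
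\]
Every even nilpotent element of $\frgl_{M|N}$ is conjugate to such an $f$. For $\frgl_N$,
all rows are even. Since $[e_{pq},f]=e_{p^-q}-e_{pq^+}$, the elements
\begin{equation}
\label{eq:basis}
 v_{ij}^{(r)}=(-1)^{\bar i}\sum_{b=1}^{\ell_j-r+1}e_{(i,b),(j,b+r-1)},\qquad
 \ell_j-\min(\ell_i,\ell_j)<r\le\ell_j,
\end{equation}
commute with $f$. They are linearly independent and their number is
$\sum_{i,j}\min(\ell_i,\ell_j)=\dim\frg^f$, so they form a basis of $\frg^f$. In particular
$\frg^f\subset\frb$, that is, the grading is good.

Let $\calW=\calW^k(\frg,f)$ be the $\calW$-algebra of \cite{KRW,KW} defined by this grading
and the form $k\str(xy)+\str(x)\str(y)$. The second summand only fixes a normalization on
the center of $\frg$. For Lie algebras, the choice of good grading does not affect the
isomorphism class \cite{AKM}. Put
\[
 K=k+\sdim V,\qquad c_a=\sum_{\col(p)=a}(-1)^{\bar p},\qquad \alpha_a=K-c_a .
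\]
For $x\in\frb$, let $x_a$ be the diagonal block of $x$ belonging to the $a$-th column, and
define
\[
 \tau(x,y)=\sum_a\bigl(\alpha_a\str(x_ay_a)+\str(x_a)\str(y_a)\bigr).
\]
Let $\calV=V^\tau(\frb)$ be the universal affine vertex superalgebra, with generators $J^x$
($x\in\frb$). Let $\calC\supset\calV$ be obtained by adjoining free generators $\Psi^y$
($y\in\frn$), of the same parity as $y$, such that $\lb{J^x}{\Psi^y}=\Psi^{[x,y]}$ and
$\lb{\Psi^y}{\Psi^{y'}}=0$. We set
\[
 J_{pq}=(-1)^{\bar p}J^{e_{pq}}\quad(p\preceq q),\qquad
 \Psi_{pq}=(-1)^{\bar p}\Psi^{e_{pq}}\quad(p\prec q),
\]
and $\Psi_{pq}=0$ unless $p\prec q$. Then
\begin{equation}
\label{eq:JPsi}
\begin{aligned}
 \lb{J_{pr}}{\Psi_{rq}}&=(-1)^{\bar r}\Psi_{pq}\qquad(p\preceq r\prec q),\\
 \lb{\Psi_{pr}}{J_{rq}}&=(-1)^{\bar r}\Psi_{pq}\qquad(p\prec r\preceq q).
\end{aligned}
\end{equation}
Let $\calV_{<a}$ be the subalgebra generated by the $J_{pq}$ with $\col(q)<a$. Distinct
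columns are orthogonal for $\tau$, so
\begin{equation}
\label{eq:commute}
 \lb{\calV_{<a}}{J_{pq}}=\lb{\calV_{<a}}{\Psi_{pq}}=0\qquad\text{if }\col(p)\ge a .
\end{equation}

\begin{proposition}[\cite{KW}]
\label{prop:KW}
We have $\calW=\Ker Q$, where $Q\colon\calV\to\calC$ is the even derivation of all products
such that
\begin{multline}
\label{eq:Q}
 QJ_{pq}=\sum_{p\preceq r\prec q}\no{J_{pr}\Psi_{rq}}
 -\sum_{p\prec r\preceq q}\no{\Psi_{pr}J_{rq}}\\
 -\alpha_{\col(q)}\,\partial\Psi_{pq}+\Psi_{p^-q}-\Psi_{pq^+}.
\end{multline}
\end{proposition}

\begin{proof}
We only have to rewrite formulas (2.5), (2.6) and (4.5) of \cite{KW}, whose proofs do not
use the simplicity of $\frg$. By (4.5) there, $\calW$ is the degree zero cohomology of the
complex generated by the currents $J^x$ ($x\in\frb$) and the ghosts $\varphi^\beta$, which
are dual to a basis $\{u_\beta\}$ of $\frg_{>0}$. By (2.5) there, the currents generate
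$\calV$. So $\calW$ is the kernel of the differential $d_0$ on $\calV$.

Take an odd constant $\epsilon$, and put $Q=\epsilon d_0$ and
$\Psi^y=-\epsilon\sum_\beta\str(yu_\beta)\varphi^\beta$. Then $Q$ is even and
$\lb{J^x}{\Psi^y}=\Psi^{[x,y]}$. For $v=e_{pq}\in\frb$, formula (2.6) of \cite{KW} reads
\[
 QJ^v=\Psi^{[v,f]}-\sum_{r\prec s}(-1)^{\bar s}\no{\Psi^{e_{rs}}J^{[e_{sr},v]}}
 -\Bigl(k+\sum_{t\prec p}(-1)^{\bar t}+\sum_{q\prec t}(-1)^{\bar t}\Bigr)\partial\Psi^v .
\]
Here only the terms with $[e_{sr},v]\in\frb$ are kept, and the last term is absent unless
$p\prec q$. The two sums in its coefficient come from the supertrace of
$\ad e_{pq}\ad e_{qp}$ on $\frg_{>0}$, to which only the $e_{pt}$ with $t\prec p$ and the
$e_{tq}$ with $q\prec t$ contribute.

Multiply by $(-1)^{\bar p}$ and expand $[e_{sr},v]$. The terms with $r=p$ give the second
sum of \eqref{eq:Q}. By \eqref{eq:JPsi} and skew-symmetry, the terms with $s=q$ give
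\[
 \sum_{p\preceq r\prec q}\bigl(\no{J_{pr}\Psi_{rq}}-(-1)^{\bar r}\partial\Psi_{pq}\bigr).
\]
The total coefficient of $-\partial\Psi_{pq}$ is therefore $k+\sdim V-c_{\col(q)}$.
\end{proof}

We use two gradings of $\calC$. The \emph{conformal weight} of $J_{pq}$ is
$\col(q)-\col(p)+1$ and that of $\Psi_{pq}$ is $\col(q)-\col(p)$. It is preserved by $Q$.
The \emph{order} is the grading in which every $J_{pq}$ and $\Psi_{pq}$ has degree one. In
both gradings, $a_{(-n)}$ raises the degree by $\deg a+n-1$. Let $\calV_{\ge s}$ be the
span of the elements of $\calV$ of order at least $s$.

The following criterion is a form of \cite[Theorem 4.1]{KW}.

\begin{lemma}
\label{lem:criterion}
Let $w_1,\dots,w_t\in\calW$ be homogeneous in conformal weight and parity. Suppose that
$w_i\equiv J^{v_i}$ modulo $\calV_{\ge2}$, where $v_1,\dots,v_t$ is a basis of $\frg^f$.
Then $w_1,\dots,w_t$ freely generate $\calW$.
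\end{lemma}

\begin{proof}
Write $Q=Q_0+Q_1$, where $Q_0$ preserves the order and $Q_1$ raises it by one. Then $Q_0$
is the derivation with $Q_0J^v=\Psi^{[v,f]}$. Let $v$ run over a basis of a complement of
$\frg^f$ in $\frb$. The elements $[v,f]$ are linearly independent. So a polynomial in the
associated graded algebra of $\calV$ for the PBW filtration is killed by $Q_0$ only if all
its partial derivatives with respect to the $J^v_{(-n)}$ vanish. Induction on the
filtration gives $\Ker Q_0=V^\tau(\frg^f)$.

The lowest order component of an ordered monomial
$(w_{i_1})_{(-n_1)}\cdots(w_{i_s})_{(-n_s)}\One$ is the corresponding PBW monomial of
$V^\tau(\frg^f)$. Hence these monomials are linearly independent. If $w\in\calW$ has
conformal weight $\Delta$, its lowest order component lies in $\Ker Q_0$. We can remove
that component by subtracting monomials in the $w_i$ of weight $\Delta$. The order is at
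most $\Delta$ in weight $\Delta$, so repeating this step reduces $w$ to zero.
\end{proof}

\section{Strong generators of the $\calW$-algebra}
\label{sec:gen}

Let $u$ be an even indeterminate of conformal weight one. We extend $\partial$, $Q$ and all
products $\C[u]$-linearly. The letters $i$, $j$, $s$ denote rows. Until
Definition~\ref{def:W}, the letters $p$, $q$, $r$ denote boxes.

\begin{definition}
\label{def:P}
Define $X_{iq}$, $Y_{iq}$, $P_{ij}\in\calV[u]$ and $B_{sq}\in\calV$ by induction on
$\col(q)$, starting from $X_{i,(j,1)}=\delta_{ij}\One$. For $q=(j,a)$, let $B_{sq}$ be the
coefficient of $u^{\ell_s-1}$ in $X_{sq}$, and set
\begin{equation}
\label{eq:rec}
 Y_{iq}=(u-\alpha_a\partial)X_{iq}-\sum_{p\preceq q}\no{X_{ip}J_{pq}}
 -\sum_{s\,:\,\ell_s<a}\no{P_{is}B_{sq}} .
\end{equation}
If $a<\ell_j$, put $X_{iq^+}=Y_{iq}$. If $a=\ell_j$, put $P_{ij}=Y_{iq}$.
\end{definition}

The last sum in \eqref{eq:rec} runs over the rows that have already ended. It keeps the
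degree in $u$ bounded, as the next lemma shows.

\begin{lemma}
\label{lem:degree}
Let $q=(j,a)$.
\begin{enumerate}
\item We have $X_{iq}\in\calV_{<a}[u]$ and $Y_{iq}\in\calV_{<a+1}[u]$. They have parity
$\bar i+\bar j$, and conformal weights $a-1$ and $a$ respectively.
\item The degree of $Y_{iq}-\delta_{ij}u^a$ in $u$ is less than $\min(a,\ell_i)$.
\item We have $B_{sq}=0$ if $a<\ell_s$, and $B_{sq}=\delta_{sj}\One$ if $a=\ell_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $a$. Part (1) is immediate from \eqref{eq:rec}; note that $B_{sq}$ has
weight $a-\ell_s$. By the induction hypothesis, $X_{iq}-\delta_{ij}u^{a-1}$ has degree less
than $\min(a-1,\ell_i)$. This gives (3).

For (2), suppose first that $a\le\ell_i$. Then $uX_{iq}-\delta_{ij}u^a$ and all other terms
of \eqref{eq:rec} have degree less than $a$. Now suppose that $a>\ell_i$, so that $i\ne j$.
All $X_{ip}$ with $p\preceq q$, and all $P_{is}$ with $s\ne i$ and $\ell_s<a$, have degree
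less than $\ell_i$. The only terms of degree $\ell_i$ in \eqref{eq:rec} are
$u^{\ell_i}B_{iq}$, coming from $uX_{iq}$, and $-u^{\ell_i}B_{iq}$, coming from
$-\no{P_{ii}B_{iq}}$. They cancel.
\end{proof}

For every box $q$, put
\[
 L_{iq}=(u-\alpha_{\col(q)}\partial)X_{iq}-\sum_{p\preceq q}\no{X_{ip}J_{pq}} .
\]
By Lemma~\ref{lem:degree}~(3), the two cases of Definition~\ref{def:P} combine into
\begin{equation}
\label{eq:system}
 L_{iq}-X_{iq^+}=\sum_{s\,:\,\ell_s\le\col(q)}\no{P_{is}B_{sq}},
\end{equation}
where $X_{iq^+}=0$ if $q$ is the last box of its row.

\begin{lemma}
\label{lem:assoc}
Let $x,y,z\in\calC$. If $\lb{x}{z}=0$ and $\lb{y}{z}=w$ is independent of $\lambda$, then
\[
 \no{(\no{xy})z}=\no{x(\no{yz})}+\no{(\partial x)w}.
\]
\end{lemma}

\begin{proof}
By quasi-associativity, $\no{(\no{xy})z}-\no{x(\no{yz})}$ is the sum over $n\ge0$ of the
terms $x_{(-n-2)}y_{(n)}z\pm y_{(-n-2)}x_{(n)}z$. Only $x_{(-2)}y_{(0)}z$ survives.
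\end{proof}

\begin{proposition}
\label{prop:closed}
For all $i$ and $q$, we have
\begin{equation}
\label{eq:QY}
 QY_{iq}=\sum_{p\preceq q}\no{X_{ip}\Psi_{pq^+}} .
\end{equation}
In particular, $P_{ij}\in\calW[u]$ for all $i$, $j$.
\end{proposition}

\begin{proof}
If $q$ is the last box of its row, the right-hand side of \eqref{eq:QY} is zero. So the
second assertion follows from the first.

We prove \eqref{eq:QY} by induction on $a=\col(q)$. The induction hypothesis gives, for all
rows $i$, $s$ and all $p\preceq q$,
\begin{equation}
\label{eq:IH}
 QX_{ip}=\sum_{r\prec p}\no{X_{ir}\Psi_{rp}},\qquad
 QB_{sq}=\sum_{r\prec q}\no{B_{sr}\Psi_{rq}},\qquad
 QP_{is}=0\ \ (\ell_s<a).
\end{equation}
The first identity is trivial if $\col(p)=1$, and the second is a coefficient of the first.
From now on we fix $i$ and omit it.

We compute the three parts of $QL_q$. First,
\begin{equation}
\label{eq:A}
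 Q\bigl((u-\alpha_a\partial)X_q\bigr)
 =\sum_{r\prec q}\no{\bigl((u-\alpha_a\partial)X_r\bigr)\Psi_{rq}}
 -\alpha_a\sum_{r\prec q}\no{X_r\,\partial\Psi_{rq}} .
\end{equation}
Second, if $r\prec p\preceq q$, then $X_r$ commutes with $J_{pq}$ by \eqref{eq:commute}.
Lemma~\ref{lem:assoc} and \eqref{eq:JPsi} give
\begin{multline}
\label{eq:B}
 \sum_{p\preceq q}\no{(QX_p)J_{pq}}
 =\sum_{r\prec p\preceq q}\no{X_r(\no{\Psi_{rp}J_{pq}})}\\
 +\sum_{r\prec q}(c_{\col(r)+1}+\dots+c_a)\no{(\partial X_r)\Psi_{rq}} .
\end{multline}
Third, if $p\preceq r\prec q$, then $X_p$ commutes with $\Psi_{rq}$, so
\[
 \no{X_p(\no{J_{pr}\Psi_{rq}})}
 =\no{(\no{X_pJ_{pr}})\Psi_{rq}}-(-1)^{\bar r}\no{(\partial X_p)\Psi_{pq}} .
\]
Inserting \eqref{eq:Q} and renaming the summation indices, we get
\begin{equation}
\label{eq:C}
\begin{aligned}
 \sum_{p\preceq q}\no{X_p\,QJ_{pq}}
 &=\sum_{p\preceq r\prec q}\no{(\no{X_pJ_{pr}})\Psi_{rq}}\\
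 &\quad-\sum_{r\prec q}(c_{\col(r)}+\dots+c_{a-1})\no{(\partial X_r)\Psi_{rq}}\\
 &\quad-\sum_{r\prec p\preceq q}\no{X_r(\no{\Psi_{rp}J_{pq}})}
 -\alpha_a\sum_{r\prec q}\no{X_r\,\partial\Psi_{rq}}\\
 &\quad+\sum_{r\prec q}\no{X_{r^+}\Psi_{rq}}-\sum_{p\preceq q}\no{X_p\Psi_{pq^+}} .
\end{aligned}
\end{equation}

Subtract \eqref{eq:B} and \eqref{eq:C} from \eqref{eq:A}. The terms containing
$\partial\Psi_{rq}$ cancel, and so do those containing $\no{\Psi_{rp}J_{pq}}$. The
coefficient of $-\no{(\partial X_r)\Psi_{rq}}$ is
\[
 \alpha_a+c_a-c_{\col(r)}=\alpha_{\col(r)} .
\]
Hence
\begin{equation}
\label{eq:QL}
 QL_q=\sum_{r\prec q}\no{(L_r-X_{r^+})\Psi_{rq}}+\sum_{p\preceq q}\no{X_p\Psi_{pq^+}} .
\end{equation}

By \eqref{eq:system}, the first sum in \eqref{eq:QL} is the sum of the terms
$\no{(\no{P_sB_{sr}})\Psi_{rq}}$ with $\ell_s\le\col(r)<a$. If $\ell_s=\col(r)$, then
$B_{sr}$ is a scalar. If $\ell_s<\col(r)$, then $B_{sr}$ and the coefficients of $P_s$ lie
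in $\calV_{<\col(r)}$, so they commute with $\Psi_{rq}$. In both cases the term equals
$\no{P_s(\no{B_{sr}\Psi_{rq}})}$. Since $B_{sr}=0$ for $\col(r)<\ell_s$, it follows from
\eqref{eq:IH} that the first sum in \eqref{eq:QL} is
\[
 \sum_{s\,:\,\ell_s<a}\no{P_s\,QB_{sq}}=Q\sum_{s\,:\,\ell_s<a}\no{P_sB_{sq}} .
\]
As $Y_q=L_q-\sum_{\ell_s<a}\no{P_sB_{sq}}$, this proves \eqref{eq:QY}.
\end{proof}

\begin{definition}
\label{def:W}
For integers $r$ with $\ell_j-\min(\ell_i,\ell_j)<r\le\ell_j$, define $W_{ij}^{(r)}$ by
\[
 P_{ij}=\delta_{ij}u^{\ell_j}-\sum_r W_{ij}^{(r)}u^{\ell_j-r}.
\]
\end{definition}

By Lemma~\ref{lem:degree}, no other powers of $u$ occur, and $W_{ij}^{(r)}$ has conformal
weight $r$.

\begin{lemma}
\label{lem:linear}
Modulo $\calV_{\ge2}$, we have $W_{ij}^{(r)}\equiv J^{v}$ with $v=v_{ij}^{(r)}$.
\end{lemma}

\begin{proof}
We work modulo $\calV_{\ge2}[u]$. Then all derivatives vanish, and so does the normally
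ordered product of two elements of $\calV_{\ge1}$. An element of positive conformal weight
lies in $\calV_{\ge1}$. So Lemma~\ref{lem:degree} shows that
\[
 Y_{i,(j,a)}\equiv\delta_{ij}u^a-y_a,
\]
where $y_a$ is linear in the $J_{pq}$ and has degree less than $\ell_i$ in $u$. It also
shows that $\no{P_{is}B_{sq}}\equiv\delta_{is}u^{\ell_i}B_{iq}$ for $\ell_s<\col(q)$. With
$y_0=0$, the recursion \eqref{eq:rec} becomes
\[
 y_a\equiv uy_{a-1}+\sum_{b=1}^{\min(a,\ell_i)}u^{b-1}J_{(i,b),(j,a)}\pmod{u^{\ell_i}} .
\]
Thus $y_{\ell_j}$ is the part of degree less than $\ell_i$ of
\[
 \sum_{a=1}^{\ell_j}\ \sum_{b=1}^{\min(a,\ell_i)}u^{\ell_j-a+b-1}J_{(i,b),(j,a)} .
\]
The coefficient of $u^{\ell_j-r}$ collects the terms with $a=b+r-1$. For
$r>\ell_j-\ell_i$, these are exactly the terms of \eqref{eq:basis}.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\frg=\frgl_N$ or $\frgl_{M|N}$, let $f$ be an even nilpotent element with Jordan
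blocks of sizes $\ell_i$, and let $k\in\C$ be arbitrary. The elements
\[
 W_{ij}^{(r)},\qquad \ell_j-\min(\ell_i,\ell_j)<r\le\ell_j,
\]
are free strong generators of $\calW^k(\frg,f)$.
\end{theorem}

\begin{proof}
They lie in $\calW$ by Proposition~\ref{prop:closed}. By Lemma~\ref{lem:linear}, their
components of order one give the basis \eqref{eq:basis} of $\frg^f$. Now apply
Lemma~\ref{lem:criterion}.
\end{proof}

Suppose that $\sdim V\ne0$, and let $\mathcal H$ be the Heisenberg vertex algebra generated
by $J^{\mathrm{id}}$. Since $\tau(\mathrm{id},y)=K\str y$, we have
$\calV=V^\tau(\frb\cap\frsl(V))\otimes\mathcal H$. The derivation $Q$ acts only on the
first factor, where its kernel is $\calW^k(\frsl(V),f)$. Let $\pi$ be the linear projection
onto the first factor that discards all monomials containing a mode of $J^{\mathrm{id}}$.

\begin{corollary}
\label{cor:sl}
Suppose that $\sdim V\neq0$. For every $k\in\C$, the elements $\pi(W_{ij}^{(r)})$, with any
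one of the $\pi(W_{ii}^{(1)})$ omitted, are free strong generators of
$\calW^k(\frsl(V),f)$.
\end{corollary}

\begin{proof}
These elements are killed by $Q$, and their components of order one are the supertraceless
parts of the $v_{ij}^{(r)}$. Since $\mathrm{id}=\sum_i(-1)^{\bar i}v_{ii}^{(1)}$, these
parts form a basis of $\frsl(V)^f$ after the omission. Lemma~\ref{lem:criterion} holds for
$\frsl(V)$ with the same proof.
\end{proof}

For example, take the partition $(2,1)$, and number the boxes $(1,1)$, $(2,1)$, $(1,2)$ as
$1$, $2$, $3$. The generators are $J_{12}$, $J_{22}$, $J_{11}+J_{33}$ and
\[
 W_{i1}^{(2)}=J_{i3}-(k+2)\partial J_{i1}-\no{J_{i1}J_{33}}+\no{J_{i2}J_{21}}\qquad(i=1,2).
\]

\begin{remark}
\label{rem:Miura}
The Miura map is the restriction to $\calW$ of the homomorphism $\calV\to V^\tau(\frg_0)$
that kills the $J_{pq}$ with $p\prec q$. Write $J^a_{ij}=J_{(i,a),(j,a)}$. By
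\eqref{eq:rec}, the Miura image of $(P_{ij})$ is the last matrix of the following sequence.
Start with $P^{[0]}_{ij}=\delta_{ij}$. Put $P^{[a]}_{ij}=P^{[a-1]}_{ij}$ if $\ell_j<a$, and
otherwise
\begin{equation}
\label{eq:Miura}
 P^{[a]}_{ij}=(u-\alpha_a\partial)P^{[a-1]}_{ij}
 -\sum_{\ell_s\ge a}\no{P^{[a-1]}_{is}J^a_{sj}}
 -\sum_{\ell_s<a}\no{P^{[a-1]}_{is}B^{[a-1]}_{sj}},
\end{equation}
where $B^{[a-1]}_{sj}$ is the coefficient of $u^{\ell_s-1}$ in $P^{[a-1]}_{sj}$.

If all rows have length $l$, the last sum is empty and all $\alpha_a$ have the same value
$\alpha$. Then $P^{[l]}$ is the symbol of the operator
$(\alpha\partial-J^1)\cdots(\alpha\partial-J^l)$, written with its coefficients on the
right. Up to conventions, this is the operator of \cite{AM}.
\end{remark}

\section{Structure of the hook-type $\calW$-algebras}
\label{sec:hook}

In this section $\frg=\frgl_N$, and $f$ has Jordan type $(l,1^m)$ with $l\ge2$, $m\ge1$ and
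$N=l+m$. We label the long row by $0$ and the short rows by $1,\dots,m$. The Miura map is
injective at every level \cite[Lemma 5.3]{Genra}, so we regard $\calW$ as a subalgebra of
$V^\tau(\frg_0)$.

Put $\alpha=K-1$, $A_{ij}=J^1_{ij}$ for $0\le i,j\le m$, and $h_a=J^a_{00}$ for
$2\le a\le l$. The $h_a$ commute with the $A_{ij}$, and
\begin{equation}
\label{eq:AA}
\begin{gathered}
 \lb{A_{ij}}{A_{st}}=\delta_{js}A_{it}-\delta_{it}A_{sj}
 +\lambda\bigl((\alpha-m)\delta_{it}\delta_{js}+\delta_{ij}\delta_{st}\bigr),\\
 \lb{h_a}{h_b}=\delta_{ab}K\lambda .
\end{gathered}
\end{equation}
From now on the indices $i,j,s,t$ range over $1,\dots,m$. The generators of
Theorem~\ref{thm:main} are
\[
 H_{ij}=A_{ij},\qquad E_j=A_{0j},\qquad F_i=W_{i0}^{(l)},\qquad
 W_r=W_{00}^{(r)}\quad(1\le r\le l).
\]
Put $W_0=-\One$, $F_i^{[a]}=-P^{[a]}_{i0}$ and $R^{[a]}=P^{[a]}_{00}$. Then $F_i=F_i^{[l]}$
and $R^{[l]}=-\sum_{r=0}^lW_ru^{l-r}$. We have $F_i^{[1]}=A_{i0}$ and $R^{[1]}=u-A_{00}$,
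and for $a\ge2$ the recursion \eqref{eq:Miura} reads
\begin{align}
 F_i^{[a]}&=-(\alpha\partial+h_{a(-1)})F_i^{[a-1]}+\sum_s\no{H_{is}F_s^{[a-1]}},
 \label{eq:F}\\
 R^{[a]}&=(u-\alpha\partial-h_{a(-1)})R^{[a-1]}-\sum_s\no{E_sF_s^{[a-1]}}.
 \label{eq:R}
\end{align}
For $m=1$, \eqref{eq:F} has the form of the product formula for $F$ in \cite{FS}.

Consider $m\times m$ matrices $G(\lambda)$ with entries in $V^\tau(\frg_0)[\lambda]$, and
let $1_m$ be the identity matrix. Define an operator $\Theta$ on these matrices by
\[
 (\Theta G)_{ij}=\sum_s\no{H_{is}G_{sj}}-\alpha\lambda G_{ij}
 +\delta_{ij}\int_0^\lambda\tr G(\mu)\,d\mu .
\]
Set $\Theta_0=1$ and $\Theta_{n+1}=\Theta\Theta_n-\alpha[\partial,\Theta_n]$. Each
$\Theta_n$ is built from the modes $H_{ij(-b)}$ with $b\geq1$ and from operations in
$\lambda$. For $R=\sum_nR_nu^n\in V^\tau(\frg_0)[u]$, put
\[
 \ev(R)=\sum_n\Theta_n(R_n1_m).
\]

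\begin{lemma}
\label{lem:ev}
We have
$\ev\bigl((u-\alpha\partial-h_{a(-1)})R\bigr)=(\Theta-\alpha\partial-h_{a(-1)})\ev(R)$.
\end{lemma}

\begin{proof}
By definition, $\Theta_{n+1}-\alpha\Theta_n\partial=(\Theta-\alpha\partial)\Theta_n$.
Moreover, $h_{a(-1)}$ commutes with $\Theta_n$.
\end{proof}

\begin{theorem}
\label{thm:OPE}
For every $k\in\C$, we have
\begin{gather*}
 \lb{H_{ij}}{E_s}=-\delta_{is}E_j,\qquad \lb{H_{ij}}{F_s}=\delta_{js}F_i,\qquad
 \lb{E_i}{E_j}=\lb{F_i}{F_j}=0,\\
 \lb{E_j}{F_i}=\sum_{r=0}^{l}\bigl(\Theta_{l-r}(W_r1_m)\bigr)_{ij}.
\end{gather*}
\end{theorem}

\begin{proof}
The brackets not involving $F$ are cases of \eqref{eq:AA}. For the others we use the Wick
formula
\[
 \lb{x}{\no{yz}}=\no{\lb{x}{y}z}+\no{y\lb{x}{z}}+\int_0^\lambda[\lb{x}{y}\,{}_\mu\,z]\,d\mu .
\]

We first show that $\lb{H_{ij}}{F^{[a]}_s}=\delta_{js}F^{[a]}_i$ by induction on $a$. The
case $a=1$ is \eqref{eq:AA}. Write $F'=F^{[a-1]}$. The Wick formula gives
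\begin{multline*}
 \sum_t\lb{H_{ij}}{\no{H_{st}F'_t}}=\delta_{js}\sum_t\no{H_{it}F'_t}
 +\lambda\bigl((\alpha-m)\delta_{js}F'_i+\delta_{ij}F'_s\bigr)\\
 +\lambda\bigl(m\delta_{js}F'_i-\delta_{ij}F'_s\bigr).
\end{multline*}
The terms with $\lambda$ add up to $\alpha\lambda\delta_{js}F'_i$. This cancels the
$\lambda$-term of $\lb{H_{ij}}{-\alpha\partial F'_s}$, so the claim follows from
\eqref{eq:F}.

The operator $\sum_iH_{ii(0)}$ has eigenvalue $1$ on $F_s$, $-1$ on $E_s$, and $0$ on
$H_{st}$ and $W_r$. By Theorem~\ref{thm:main}, an element of $\calW$ with eigenvalue $2$
has conformal weight at least $2l$. For $n\ge0$, the element $F_{i(n)}F_j$ has weight
$2l-n-1$, so it is zero.

Finally, put $G^{[a]}_{ij}=\lb{E_j}{F_i^{[a]}}$. Since $\lb{E_j}{H_{is}}=\delta_{ij}E_s$,
the Wick formula and \eqref{eq:F} give
\[
 G^{[a]}=(\Theta-\alpha\partial-h_{a(-1)})G^{[a-1]}
 +\Bigl(\sum_s\no{E_sF_s^{[a-1]}}\Bigr)1_m .
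\]
By \eqref{eq:R} and Lemma~\ref{lem:ev}, the matrices $-\ev(R^{[a]})$ satisfy the same
recursion. The initial values agree, because
\[
 G^{[1]}_{ij}=\delta_{ij}A_{00}-H_{ij}+(\alpha-m)\lambda\delta_{ij}=-\ev(u-A_{00})_{ij}.
\]
Hence $G^{[l]}=-\ev(R^{[l]})$, which is the last formula of the theorem.
\end{proof}

\begin{corollary}
\label{cor:sub}
Let $m=1$, so that $f$ is subregular and $l=N-1$. Put $\eta_0=1$ and
$\eta_{n+1}=H_{(-1)}\eta_n-(K-1)[\partial,\eta_n]$. For every level and $0\le n\le l$,
\[
 E_{(n)}F=\prod_{b=1}^{n}\bigl(1-b(K-1)\bigr)\sum_{r=0}^{l-n}\binom{l-r}{n}\eta_{l-r-n}W_r .
\]
\end{corollary}

\begin{proof}
Here $\Theta=H_{(-1)}+\Lambda$, where $\Lambda=-\alpha\lambda+\int_0^\lambda$ commutes with
$\partial$ and with the modes of $H$. By induction,
$\Theta_b=\sum_n\binom bn\Lambda^n\eta_{b-n}$. Since
$\Lambda^n1=\prod_{b=1}^n(1-b\alpha)\,\lambda^n/n!$, the formula follows from
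Theorem~\ref{thm:OPE}.
\end{proof}

For the rest of the paper the level is critical, so $K=0$ and $\alpha=-1$. We identify
$V^\tau(\frg_0)$ with the associative algebra $\calU=U(\frg_0\otimes z^{-1}\C[z^{-1}])$ by
acting on $\One$. Then $\partial$ is a derivation of $\calU$, and $xy=\no{xy}$ whenever
$x\in\frg_0$. Let $\calU((D^{-1}))$ be the algebra of pseudo-differential operators, in
which $Dx=xD+\partial x$. We write $[\,\cdot\,]_+$ for the differential part of an
operator. We regard $A$ and $H$ as square matrices, $E$ as a row and $F$ as a column.

We use two known facts about the matrix $D+A$ and its column determinant.
\begin{enumerate}
\item[(a)] The matrix $D+A$ is a Manin matrix, and the coefficients of $\cdet(D+A)$ are
central in the affine vertex algebra of $\frgl_{m+1}$ at critical level
\cite{CM}. That vertex algebra is given by \eqref{eq:AA} with $\alpha=-1$.
\item[(b)] A Manin matrix $M$ satisfies Cramer's rule $M^{\mathrm{adj}}M=\cdet M$, where
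$M^{\mathrm{adj}}$ is the adjugate matrix formed with column determinants \cite{CFR}.
\end{enumerate}
For $R=\sum_nR_nu^n$, put $\iota(R)=\sum_n(-D)^nR_n$. Define $Z_1,\dots,Z_N\in\calU$ by
\[
 Z=\cdet(D+A)\,(D+h_2)\cdots(D+h_l)=D^N+\sum_{r=1}^NZ_rD^{N-r}.
\]

\begin{lemma}
\label{lem:Z}
We have $Z=(-1)^l\cdet(D+H)\bigl(\iota(R^{[l]})+E(D+H)^{-1}F\bigr)$.
\end{lemma}

\begin{proof}
Put $S^{[a]}=\iota(R^{[a]})+E(D+H)^{-1}F^{[a]}$. Then $-S^{[1]}$ is the Schur complement of
$D+H$ in $D+A$, so its inverse is the $(0,0)$-entry of $(D+A)^{-1}$. By (a) and (b),
\[
 \cdet(D+A)=-\cdet(D+H)\,S^{[1]} .
\]
It remains to show that $S^{[a]}=-S^{[a-1]}(D+h_a)$. Note that $h_a$ is central in $\calU$.
Formula \eqref{eq:F} says that $(D+H)F^{[a-1]}=F^{[a-1]}(D+h_a)+F^{[a]}$, and therefore
\[
 E(D+H)^{-1}F^{[a]}=-E(D+H)^{-1}F^{[a-1]}(D+h_a)+EF^{[a-1]} .
\]
Since $\iota((u+\partial)R)=-\iota(R)D$, formula \eqref{eq:R} gives
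\[
 \iota(R^{[a]})=-\iota(R^{[a-1]})(D+h_a)-EF^{[a-1]} .
\]
The sum of these two equalities is the required identity.
\end{proof}

\begin{theorem}
\label{thm:crit}
Let $f$ have Jordan type $(l,1^m)$, and let $k=-N$.
\begin{enumerate}
\item The elements $Z_1,\dots,Z_N$ lie in $\calW$ and freely generate its center.
\item The elements $H_{ij}$, $E_j$, $F_i$ and $Z_1,\dots,Z_l$ freely generate $\calW$.
\item All OPEs between these generators are given by the centrality of the $Z_r$, by
\eqref{eq:AA}, and by Theorem~\ref{thm:OPE}, in which the $W_r$ are expressed through $H$
and $Z_1,\dots,Z_l$ by
\begin{equation}
\label{eq:WZ}
 \sum_{r=0}^l(-D)^{l-r}W_r=(-1)^{l+1}\bigl[\cdet(D+H)^{-1}Z\bigr]_+ .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The subspace $\calW\subset\calU$ is stable under $\partial$ and under left multiplication
by the derivatives of $H_{ij}$ and $E_j$. So the operators $\sum_nw_nD^n$ with
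$w_n\in\calW$ form a space stable under left multiplication by $D^{\pm1}$, $H_{ij}$, $E_j$
and the entries of $(D+H)^{-1}$. By Lemma~\ref{lem:Z}, $Z_r\in\calW$. By (a) and
\eqref{eq:AA}, the $Z_r$ are central in $V^\tau(\frg_0)$, hence in $\calW$.

The PBW symbols of the $Z_r$ are the coefficients of $\det(u+A)\prod_a(u+h_a)$. These are
algebraically independent functions on $\frg_0$. In characteristic zero, they remain
algebraically independent together with all their derivatives. By
\cite[Theorem 1.1]{Arakawa}, the center of $\calW$ is isomorphic to the Feigin-Frenkel
center of $\frgl_N$, which is freely generated in weights $1,\dots,N$. As $Z_r$ has weight
$r$, comparing graded dimensions proves (1).

The operator $E(D+H)^{-1}F$ has negative order, so Lemma~\ref{lem:Z} implies
\eqref{eq:WZ}. By \eqref{eq:WZ}, for $1\le r\le l$ the element $W_r$ is $\pm Z_r$ plus a
linear combination of elements obtained from $\One,Z_1,\dots,Z_{r-1}$ by applying
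$\partial$ and the modes $H_{ij(-b)}$ with $b\ge1$. Hence the elements in (2) strongly
generate $\calW$. They have the same weights as the free generators of
Theorem~\ref{thm:main}, so they generate freely. Part (3) now follows from (1),
Theorem~\ref{thm:OPE} and \eqref{eq:WZ}.
\end{proof}

\end{document}
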